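\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{Van der Waerden's problem for arithmetic $E_8$ lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
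A smooth sextic in $\PP(1,1,2,3)$ is a del Pezzo surface of degree $1$, and Galois acts on its Picard group through the Weyl group of $E_8$. V\'arilly-Alvarado and Zywina found a congruence class of integral sextics modulo $105$ whose members are all smooth with maximal Galois action. We prove that this conclusion fails for $2^{23}H^{22}+O(H^{22-1/8+\eps})$ of the $(2H+1)^{23}$ sextics of height at most $H$. The smooth exceptions fit in the error term, which is smaller by a power of $H$ than the bound in Serre's question on thin sets. We also give an explicit class modulo $6$ that has no exceptions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper measures how often an $E_8$ lattice arising in arithmetic carries the largest possible Galois action. We write $W=W(E_8)$ for the Weyl group, which is the full isometry group of the lattice.

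Our first statement concerns elliptic curves. Call a Weierstrass equation over $\QQ(t)$ \textsf{maximal} if it defines an elliptic curve $E$ such that $E(\Qbar(t))$, with its height pairing, is an $E_8$ lattice on which $\Gal(\Qbar/\QQ)$ acts through all of $W$.

\begin{thm}\label{T:elliptic}
Consider the equations
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in\ZZ[t],\quad \deg a_i\le i.
\]
Of the $(2H+1)^{21}$ equations whose coefficients have absolute value at most $H$, all but $O_\eps(H^{20-1/8+\eps})$ are maximal. Every one of these equations that is congruent modulo $6$ to $y^2+y=x^3-tx+t^5$ is maximal.
\end{thm}

\subsection{Del Pezzo surfaces}
Give $x,y,z,w$ the weights $1,1,2,3$. A sextic $f\in\ZZ[x,y,z,w]$ has $23$ coefficients, and its \textsf{height} is the largest of their absolute values. Let $X_f$ be its zero scheme in $\PP_\QQ(1,1,2,3)$. When $X=X_f$ is a smooth surface, it is a del Pezzo surface of degree $1$. The orthogonal complement $K_X^\perp$ of the canonical class in $\Pic(X_{\Qbar})$ is then an $E_8$ lattice up to sign, and we obtain a representation
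\[
\phi_X\colon\Gal(\Qbar/\QQ)\to W.
\]
For a number field $k\subset\Qbar$, call $f$ \textsf{maximal over $k$} if $X_f$ is a smooth surface and $\phi_{X_f}$ maps $\Gal(\Qbar/k)$ onto $W$. The second condition says that the splitting field of $X_f$ has group $W$ over $\QQ$ and is linearly disjoint from $k$.

V\'arilly-Alvarado and Zywina \cite[Theorem~1.3]{VAZ} proved that the sextics in one explicit class modulo $105$ are maximal over $\QQ$, and that they give infinitely many linearly disjoint splitting fields. Our main result is an asymptotic formula for the number of sextics that are not maximal.

\begin{thm}\label{T:main}
Let $k$ be a number field, and let $\eps>0$.
\begin{enumerate}
\item The number of sextics of height at most $H$ that are not maximal over $k$ is
\[
2^{23}H^{22}+O_{k,\eps}(H^{22-1/8+\eps}).
\]
Only $O_{k,\eps}(H^{22-1/8+\eps})$ of them define a smooth surface.
\item If the coefficients $a$ of $w^2$ and $b$ of $z^3$ are prescribed and nonzero, the number is $O_{k,\eps}(H^{20-1/8+\eps})$, uniformly in $a$ and $b$.
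\end{enumerate}
\end{thm}

\begin{remark}
\hfill
\begin{enumerate}
\item The corresponding question for polynomials in one variable is van der Waerden's; see \cite{Bha}, and \cite{ACD} for its strong form. For cubic surfaces, which have $20$ coefficients, O'Dorney \cite{OD} bounds the number of exceptions by $O(H^{19+1/21+\eps})$.

\item The non-maximal sextics form a thin set, so the Cohen--Serre theorem \cite[\S13]{Ser} gives the bound $O(H^{22+1/2}\log H)$. Serre's question on projective thin sets asks for $H^{22}$ times a power of $\log H$. This is known for covers of degree at least $4$ \cite{BCSSV}, but $W$ has a subgroup of index $2$. The polynomial sieve of Bonolis, Pierce and Woo \cite{BPW} allows double covers, and in $23$ variables its bound is $O(H^{22+1/24+\eps})$. Heath-Brown and Pierce \cite{HBP} go below Serre's exponent for smooth cyclic covers, whereas our branch locus is singular. An asymptotic formula requires an exponent below Serre's, so it does not follow from these results.

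\item The main term comes from the sextics with $ab=0$, which are singular. We have not determined the order of magnitude of the number of smooth exceptions. It is $\gg H^{16}$: the seven conditions $f(x,y,0,0)=0$ make $z=w=0$ an exceptional curve over $\QQ$, and $w^2+x^3w+z^3+y^4z$ is a smooth example. As conjectured for cubic surfaces in \cite{OD}, surfaces with a rational exceptional curve may well dominate. We also note that our method uses the terms of $f$ that are linear in $w$, and gives nothing new if they are required to vanish.
\end{enumerate}
\end{remark}

We also lower the modulus in \cite{VAZ} from $105$ to $6$.

\begin{thm}\label{T:explicit}
Let $f_0=w^2+y^3w+z^3+xy^3z+x^5y$. Every sextic $f\equiv f_0\pmod 6$ is maximal over $\QQ$. The surface $X_{f_0}$ has good reduction at every prime not dividing
\[
3^{12}5^{10}-28^7=5176360587113.
\]
\end{thm}

\begin{remark}
The displayed integer is prime. (We give no certificate for this numerical fact, and no theorem depends on it.) So the splitting field of $X_{f_0}$ is a $W(E_8)$-extension of $\QQ$ ramified at a single finite prime, the least number allowed by Minkowski's theorem.
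\end{remark}

\subsection{Overview}
Sections \ref{S:background} and \ref{S:groups} contain the geometry and the group theory that we need. Theorem~\ref{T:main} is proved in \S\ref{S:main} by a form of Heath-Brown's square sieve \cite{HB}. The use of the Katz--Laumon stratification in such a sieve is taken from \cite{BPW}, and one step follows Ekedahl's geometric sieve \cite{Eke}.

A sieve of this kind normally works with primes smaller than $H$. We reach primes of size $H^{9/8}$. Completing the square in $w$ makes the branch curve depend quadratically on six coefficients of $f$, and after Poisson summation these produce a quadratic exponential sum. In \S\ref{S:sums} we show that the frequencies at which this sum is large lie in few small boxes. This lets us treat every stratum without knowing its equations.

Theorem~\ref{T:explicit} is proved in \S\ref{S:explicit}. As in \cite{VAZ}, we combine a group-theoretic criterion with point counts over finite fields. Theorem~\ref{T:elliptic} is deduced in \S\ref{S:elliptic}.

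\subsection*{Notation}
Put $\Wbar=W/\{\pm1\}$. Let $V\cong\ZZ^6$ be the group of integral forms of weighted degree $3$ in $x,y,z$. Let $L\cong\ZZ^{15}$ be the group of those of degree $6$ with no $z^3$ term. We use the monomial bases on $V$ and $L$, the dual bases on $V^*$ and $L^*$, and the supremum norm $|\cdot|$. Every sextic is uniquely of the form
\begin{equation}\label{E:f}
f=aw^2+uw+bz^3+g,\qquad u\in V,\quad g\in L.
\end{equation}

The symbol $\EE$ denotes an average over a finite set. For $s\colon L/qL\to\CC$ and $\xi\in L^*/qL^*$, put $\hat s(\xi)=\EE_g\,s(g)e(-\xi(g)/q)$, where $e(t)=e^{2\pi it}$. The parameter $H$ is a large integer, and $A\lesssim B$ means that $A\ll_\eps H^\eps B$ for every $\eps>0$. Implied constants may depend on $k$, but never on $H$, $a$, $b$ or the varying moduli.

\section{Background on del Pezzo surfaces}\label{S:background}

\subsection{Completing the square}
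We refer to \cite[\S2]{VAZ} for the sextic model and for the compatibility of $\phi_X$ with good reduction.

Suppose that $f\neq0$ and $ab=0$ in \eqref{E:f}. Then $X_f$ is a Cartier divisor passing through a singular point of $\PP(1,1,2,3)$, so it is singular. If $ab\ne0$, put
\[
g_f=\frac1b\Big(g-\frac{u^2}{4a}\Big),\qquad\text{so that}\qquad
\frac fb=\frac ab\Big(w+\frac u{2a}\Big)^2+z^3+g_f .
\]
Thus $X_f$ is a twist of the surface $w^2=z^3+g_f$ by the Bertini involution $w\mapsto-w$, which acts as $-1$ on $K_X^\perp$.

Regard $L$ as an affine space over $\ZZ[1/6]$, and let $U$ be the open subscheme of those $g$ for which $w^2=z^3+g$ is smooth. The Picard lattices of these surfaces form a local system on $U$, which gives a homomorphism
\[
\rho\colon\pi_1(U)\to\Wbar.
\]
For $ab\ne0$, the surface $X_f$ is smooth if and only if $g_f\in U(\QQ)$. In that case $\phi_{X_f}$ modulo $\pm1$ is the specialization of $\rho$ at $g_f$.

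\subsection{Monodromy along lines}

\begin{lemma}\label{L:lines}
For every nonzero $h\in L$, the $\Wbar$-cover defined by $\rho$ is geometrically connected over the generic line with direction $h$.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.3]{VAZ}, there are two points of $U(\QQ)$ whose fibers are spectra of linearly disjoint fields. Hence the cover of $U_\QQ$ is connected with field of constants $\QQ$. Let $M$ be its function field over $\CC$. We must show that the function field of $L_\CC/\CC h$ is algebraically closed in $M$.

Suppose not. Affine space is simply connected, so by purity the algebraic closure in $M$ ramifies along a hypersurface of $L_\CC/\CC h$. Then $M$ ramifies along its inverse image. So the complement $\Delta$ of $U_\CC$ contains a hypersurface stable under translation by $\CC h$.

A point $g$ lies in $\Delta$ exactly when the curve $z^3+g=0$ in $\PP(1,1,2)$ is singular. This curve avoids the vertex. The connected group generated by linear changes of $x,y$ and the substitutions $z\mapsto z+q(x,y)$ preserves $z^3+L_\CC$, and is transitive on the complement of the vertex. Being singular at a given point is an affine-linear condition on $g$. Hence $\Delta$ is irreducible, and so $\Delta+\CC h=\Delta$.

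Choose a point $P$, other than the vertex, with $h(P)\ne0$. The curve $z^3+x^5y=0$ has exactly one singular point, so by transitivity some curve $z^3+g=0$ is singular only at $P$. This member of the pencil $z^3+g+\lambda h$ is smooth along the base locus, and hence so is the general member. By Bertini's theorem the general member is smooth everywhere. This contradicts $\Delta+\CC h=\Delta$.
\end{proof}

\section{Group theory}\label{S:groups}

\begin{lemma}\label{L:center}
A subgroup of $W$ that surjects onto $\Wbar$ is equal to $W$.
\end{lemma}

\begin{proof}
The map $(x_1,\dots,x_8)\mapsto(-x_2,x_1,\dots,-x_8,x_7)$ lies in $W(D_8)\subset W$ and has square $-1$. The subgroup contains this map or its negative, so it contains $-1$.
\end{proof}

The next criterion is used only for Theorem~\ref{T:explicit}. Its proof adapts that of \cite[Proposition~3.1]{VAZ}, with classes of order $15$ in place of classes of order $3$. We write $\Phi_n$ for the $n$th cyclotomic polynomial.

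\begin{prop}\label{P:criterion}
If $\alpha\in W$ has characteristic polynomial $\Phi_{15}$ and $\beta\in W$ has determinant $-1$, then $\alpha$ and $\beta$ generate $W$.
\end{prop}

\begin{proof}
Let $W^+$ be the kernel of the determinant, and let $G=W^+/\{\pm1\}\cong O_8^+(2)$. We take the following facts from \cite[p.~85]{Atlas}. The group $G$ has three conjugacy classes of elements of order $15$. Up to automorphisms of $G$, it has five maximal subgroups of order divisible by $5$. They have indices $120$, $135$, $960$, $1120$, $12096$, and are the stabilizers of root subsystems of types $A_1$, $D_8$, $A_8$, $A_2$, $A_4+A_4$.

An element of $W$ commuting with $\alpha$ lies in the field $\QQ[\alpha]\cong\QQ(\zeta_{15})$. Its determinant is a norm from this field and is therefore positive. It follows that $\alpha$ and $\beta\alpha\beta^{-1}$ are not conjugate in $W^+$. Since they have odd order, their images lie in two different classes of $G$.

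None of the five subsystems is stable under an element with characteristic polynomial $\Phi_{15}$. Indeed, such an element has odd order and acts irreducibly over $\QQ$, which excludes $A_1$, $A_2$ and $A_4+A_4$. An automorphism of $D_8$ or $A_8$ is induced by a signed permutation of at most $9$ letters, so if it has odd order, its eigenvalues have order at most $9$.

Each of the five stabilizers therefore meets at most one class of elements of order $15$. The same then holds for every maximal subgroup of $G$. So the images of $\alpha$ and $\beta\alpha\beta^{-1}$ generate $G$, and Lemma~\ref{L:center} completes the proof.
\end{proof}

\section{Quadratic exponential sums}\label{S:sums}

Fix integers $a,b$ with $1\le a\le H$ and $1\le|b|\le H$. A linear form $\xi$ on $L$ defines a symmetric map $M_\xi\colon V\to V^*$ by $(M_\xi v)(u)=\xi(uv)$. We first show that $M_\xi$ is rarely close to a map of small rank.

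\subsection{Three minors}
Let $F$ be $\RR$ or $\QQ_\ell$, and let $\Omega\subset L^*\otimes F$ be $[-2,2]^{15}$ or $\ZZ_\ell^{15}$ respectively, with its usual measure. Let $\sigma_1\ge\dots\ge\sigma_6$ be the singular values of $M_\xi$; for $F=\QQ_\ell$ these are the absolute values of the elementary divisors. For $0<\delta\le1$ put
\[
\gamma_{F,\delta}(\xi)=\prod_{i=1}^6\frac{\delta}{\max(\delta,\sigma_i)}.
\]

\begin{lemma}\label{L:local}
Uniformly in $F$ and $\delta$, we have $\int_\Omega\gamma_{F,\delta}^{1/2}\ll\delta^3$ and $\int_\Omega\gamma_{F,\delta}^{3}\ll_\eps\delta^{15-\eps}$.
\end{lemma}

\begin{proof}
Set $y=1$ and order the monomials $x^iz^j$ by the value of $i+j\sqrt2$. This order is compatible with multiplication. The monomials of $V$, in increasing order, are
\[
(m_1,\dots,m_6)=(1,\,x,\,z,\,x^2,\,xz,\,x^3).
\]
For $j=0,1,2$, consider the minor $D_j=\det\big(\xi(m_im_{i'+j})\big)_{1\le i,i'\le6-j}$ of $M_\xi$. The diagonal entries of the three matrices are the values of $\xi$ at
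\[
1,\,x^2,\,z^2,\,x^4,\,x^2z^2,\,x^6;\qquad
x,\,xz,\,x^2z,\,x^3z,\,x^4z;\qquad
z,\,x^3,\,xz^2,\,x^5.
\]
Each of the fifteen monomials of $L$ occurs exactly once.

We claim that $\int_\Omega|D_0D_1D_2|^{-\theta}\ll_\theta1$ for $0<\theta<1$. Over $[-2,2]$ or $\ZZ_\ell$ we have
\[
\int|ct+c'|^{-\theta}\,dt\ll_\theta|c|^{-\theta},
\]
uniformly in $c'$ and $\ell$. Integrate the coordinates of $\xi$ in increasing order. In each matrix the top left monomial is strictly smaller than all the others. So the smallest coordinate occurs only once, in the top left corner of one matrix. The product is linear in this coordinate, and its leading coefficient is obtained by deleting the first row and column of that matrix. The remaining diagonal entries are precisely the remaining coordinates, so we may repeat the step. This proves the claim. The same argument gives $\int_\Omega|D_0|^{-1/2}\ll1$.

An $r\times r$ minor has absolute value at most $\sigma_1\cdots\sigma_r$, so $\gamma_{F,\delta}\le\delta^{6-j}/|D_j|$. The case $j=0$ gives the first estimate. Since $\gamma_{F,\delta}\le1$, we also have $\gamma_{F,\delta}^3\le(\delta^{15}/|D_0D_1D_2|)^\theta$. Taking $\theta$ close to $1$ gives the second.
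\end{proof}

For $\xi\in L^*$ and an integer $m\ge1$, let $\gamma_m(\xi)$ be the reciprocal of the order of the image of $M_\xi$ modulo $m$. It is the product of the numbers $\gamma_{\QQ_\ell,|m|_\ell}(\xi)$ over the primes $\ell\mid m$. Lemma~\ref{L:local} and the Chinese remainder theorem give
\begin{equation}\label{E:moments}
\sum_{\xi\bmod m}\gamma_m(\xi)^{1/2}\ll_\eps m^{12+\eps},\qquad
\sum_{\xi\bmod m}\gamma_m(\xi)^{3}\ll_\eps m^{\eps}.
\end{equation}
Given $\Xi\ge H$, define, for $\xi\in L^*$ with $|\xi|\le\Xi$,
\[
\gamma(\xi)=\gamma_a(\xi)\,\gamma_{\RR,a/H}(\xi/\Xi).
\]
Note that $H^{-6}\ll\gamma(\xi)\le1$.

\begin{lemma}\label{L:boxes}
We have $\sum_{|\xi|\le\Xi}\gamma(\xi)^{1/2}\lesssim\Xi^{15}H^{-3}$. For $D\ge1$, the $\xi$ with $\gamma(\xi)\ge1/D$ are covered by $\lesssim D^3$ sets of the form
\begin{equation}\label{E:box}
\{\xi_0+a\eta:\eta\in L^*,\ |\eta|\le\Xi/H\}.
\end{equation}
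\end{lemma}

\begin{proof}
Put $\delta=a/H$ and tile $L^*\otimes\RR$ by cubes of side $\delta\Xi$. A \emph{cell} is a nonempty set consisting of the $\xi\in L^*$ with $|\xi|\le\Xi$ that lie in one cube and one residue class modulo $a$. Each cell is contained in a set \eqref{E:box}.

Singular values are Lipschitz functions of the matrix, so $\gamma_{\RR,\delta}$ varies by a bounded factor on a cube of side $\delta$. Hence, for $\theta=1/2$ or $3$,
\[
\sum_{\text{cells }C}\max_C\gamma^\theta\ll
\sum_{\xi\bmod a}\gamma_a(\xi)^\theta\cdot\delta^{-15}\int_\Omega\gamma_{\RR,\delta}^\theta .
\]
By Lemma~\ref{L:local} and \eqref{E:moments}, this is $\lesssim H^{12}$ for $\theta=1/2$, and $\lesssim1$ for $\theta=3$. A cell has $O((\Xi/H)^{15})$ elements, and both assertions follow.
\end{proof}

\subsection{Poisson summation}
Fix a Schwartz function $\omega\ge0$ on $L\otimes\RR$ that is at least $1$ on $[-1,1]^{15}$ and whose Fourier transform is supported in $[-1,1]^{15}$. For $q$ prime to $2ab$ and $s\colon L/qL\to\CC$, put
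\[
\langle s\rangle=H^{-21}\sum_{u\in V,\,|u|\le H}\ \sum_{g\in L}\omega(g/H)\,s(g_f),
\]
where $f$ is given by \eqref{E:f}. This does not change when $s$ is viewed as a function modulo a multiple of $q$.

\begin{prop}\label{P:poisson}
Let $q\ge H$ be prime to $2ab$, and let $s\colon L/qL\to\CC$.
\begin{enumerate}
\item If $\Xi\ge\max(H,q/H)$, then $|\langle s\rangle|\lesssim\sum_{|\xi|\le\Xi}|\hat s(b\xi)|\,\gamma(\xi)^{1/2}$.
\item If $q\le2H^{9/8}$ and $s\ge0$, then $\langle s\rangle\lesssim\EE\,s$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Xi\ge q/H$, and let a bar denote an inverse modulo $q$. Fourier inversion and Poisson summation in $g$ give
\[
|\langle s\rangle|\ll\sum_{|\xi|\le q/H}|\hat s(b\xi)|\,|G(\xi)|,\qquad
G(\xi)=H^{-6}\sum_{|u|\le H}e\big(-\overline{4a}\,\xi(u^2)/q\big).
\]
Write $\|\cdot\|$ for the distance to the nearest integer or integer vector. Weyl differencing gives
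\begin{align*}
|G(\xi)|^2&\ll H^{-12}\sum_{|v|\le2H}\prod_{i=1}^6\min\big(H,\|\overline{2a}(M_\xi v)_i/q\|^{-1}\big)\\
&\lesssim H^{-6}\,\#\{v\in V:|v|\le4H,\ \|\overline{2a}M_\xi v/q\|\le1/H\}.
\end{align*}
For the second line, divide $(\RR/\ZZ)^6$ into cubes of side $1/H$ and take differences of the $v$ that land in the same cube.

Each $v$ counted here satisfies $M_\xi v=2an+qj$ with $n,j\in V^*$ and $|n|\le q/H$. Both $M_\xi v$ and $2an$ are $O(q)$, so $j$ takes $O(1)$ values. Taking differences of solutions with the same $j$, we obtain
\begin{equation}\label{E:N}
|G(\xi)|^2\lesssim H^{-6}N(\xi),\qquad N(\xi)=\#\{v\in V\cap\mathcal K: M_\xi v\in aV^*\},
\end{equation}
where $\mathcal K=\{v\in V\otimes\RR:|v|\le8H,\ |M_\xi v|\le4a\Xi\}$.

(i) The condition $M_\xi v\in aV^*$ defines $a^6\gamma_a(\xi)$ classes modulo $a$. Cubes of side $a$ centered at the points of one class in $\mathcal K$ have disjoint interiors. They lie in a bounded dilate of $\mathcal K$, because $a\le H$ and $|\xi|\le\Xi$. So $N(\xi)\ll\gamma_a(\xi)\operatorname{vol}\mathcal K$. The singular value decomposition gives $\operatorname{vol}\mathcal K\ll H^6\gamma_{\RR,a/H}(\xi/\Xi)$. Therefore $|G(\xi)|^2\lesssim\gamma(\xi)$.

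(ii) Take $\Xi=q/H$ in \eqref{E:N}, so that $1\le\Xi\le2H^{1/8}$. If $M_\xi$ has rank $r$, then $M_\xi v/a$ takes $O(\Xi^r)$ values, each for $O(H^{6-r})$ vectors $v$. Hence $|G(\xi)|\lesssim(\Xi/H)^{r/2}$.

To count such $\xi$, choose a prime $\ell$ with $2\Xi<\ell\le4\Xi$. They are distinct modulo $\ell$ and satisfy $\gamma_\ell(\xi)\ge\ell^{-r}$, so by \eqref{E:moments} there are $\lesssim\Xi^{3r}$ of them. Thus
\[
\sum_{|\xi|\le\Xi}|G(\xi)|\lesssim\sum_{r=0}^6(\Xi^7/H)^{r/2}\ll1.
\]
Since $|\hat s|\le\EE\,s$, this proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

\subsection{The sieve weights}
Fix a proper subgroup $\Gamma$ of $\Wbar$. Its conjugates do not cover $\Wbar$, so there is a real class function $\varphi$ on $\Wbar$ that has mean zero and equals $1$ on $\Gamma$. For a large prime $p$ and $g\in L/pL$, set
\[
t_p(g)=\tau_p(g)=\varphi(\rho(\Fr_g))\quad\text{if }g\in U(\FF_p),
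\]
where $\Fr_g$ is the Frobenius class at $g$. For all other $g$, set $t_p(g)=0$ and $\tau_p(g)=1$.

The function $t_p$ is a fixed linear combination of trace functions of lisse sheaves on $U$ with finite monodromy. The stratification theorem of Katz--Laumon \cite{KL} and Fouvry--Katz \cite[Theorem~3.1]{FK} (see also \cite[\S1.2]{BKW}) therefore gives the following.

\begin{thm}[Katz--Laumon, Fouvry--Katz]\label{T:FK}
There are closed subschemes $Y_0\subseteq\dots\subseteq Y_{15}=\mathbb A^{15}_\ZZ$, with $\dim(Y_d)_\QQ\le d$, such that $|\hat t_p(\lambda\xi)|\ll p^{-d/2}$ whenever $p$ is large, $1\le d\le15$, $\xi\notin Y_{d-1}(\FF_p)$ and $\lambda\in\FF_p^\times$.
\end{thm}

The factor $\lambda$ records that the strata do not depend on the additive character. Below, a subvariety of $L^*_\QQ$ is reduced modulo $p$ by way of its closure over $\ZZ$.

\begin{lemma}\label{L:decomposition}
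There is a finite set $\mathcal Y$ of $\QQ$-irreducible closed cones in $L^*_\QQ$, none contained in a rational hyperplane, such that for all large $p$ we can write
\[
\tau_p=r_p+\sum_{Y\in\mathcal Y}s_{p,Y},\qquad \EE|r_p|^2\ll1/p,\qquad\EE|s_{p,Y}|^2\ll1,
\]
where $\hat s_{p,Y}$ is supported on $Y(\FF_p)\setminus\{0\}$ and is $O(p^{-\dim Y/2})$.
\end{lemma}

\begin{proof}
Replace each $Y_d$ by the cone cut out by the homogeneous components of its equations. For large $p$, a point outside this cone has a nonzero scalar multiple outside the original $Y_d$. So Theorem~\ref{T:FK} still holds.

Consider the cone $\{0\}$ together with the $\QQ$-irreducible components of all the $(Y_d)_\QQ$. Each $\xi\in L^*/pL^*$ can be assigned to one of these cones $Y$ in such a way that $\xi\in Y(\FF_p)$ and $|\hat t_p(\xi)|\ll p^{-\dim Y/2}$. Namely, assign $0$ to $\{0\}$, and assign any other $\xi$ to a component through $\xi$ of the first $Y_d$ that contains it. Let $s_{p,Y}$ be the part of the Fourier expansion of $t_p$ assigned to $Y$. By Parseval's identity, $\EE|s_{p,Y}|^2\le\EE|t_p|^2\ll1$.

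If $Y$ lies in a hyperplane $\xi(h)=0$ with $0\ne h\in L$, then
\[
\EE|s_{p,Y}|^2\le\sum_{\xi(h)=0}|\hat t_p(\xi)|^2=\EE_g\big|\EE_{\lambda\in\FF_p}\,t_p(g+\lambda h)\big|^2.
\]
By Lemma~\ref{L:lines} and spreading out, the cover is geometrically connected over all but a proportion $O(1/p)$ of the lines with direction $h$ over $\FF_p$. Over such a line it is tame with boundedly many branch points. As $\varphi$ has mean zero, Weil's bound shows that the inner average is $O(p^{-1/2})$. Thus $\EE|s_{p,Y}|^2\ll1/p$.

Let $r_p$ be the sum of these degenerate terms and of $\tau_p-t_p$, which is the indicator function of a set of density $O(1/p)$. Let $\mathcal Y$ consist of the remaining cones.
\end{proof}

\subsection{The second moment}
Put $Q=H^{9/8}$, and let $\mathcal P$ be any set of primes in $(Q,2Q]$. These primes do not divide $2ab$.

\begin{prop}\label{P:sieve}
We have $\big\langle|\sum_{p\in\mathcal P}\tau_p|^2\big\rangle\lesssim Q$.
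\end{prop}

\begin{proof}
It suffices to prove the bound for each term of Lemma~\ref{L:decomposition} separately. By the Cauchy--Schwarz inequality and Proposition~\ref{P:poisson}(ii),
\[
\Big\langle\Big|\sum_pr_p\Big|^2\Big\rangle\le|\mathcal P|\sum_p\langle|r_p|^2\rangle\lesssim Q.
\]

Now fix $Y\in\mathcal Y$, of dimension $d\ge1$. The diagonal terms $\langle|s_{p,Y}|^2\rangle$ contribute $\lesssim Q$, again by Proposition~\ref{P:poisson}(ii). For $p\ne p'$, apply Proposition~\ref{P:poisson}(i) to $s_{p,Y}\overline{s_{p',Y}}$ with $q=pp'$ and $\Xi=4H^{5/4}$. By the Chinese remainder theorem, its Fourier transform at $b\xi$ is a product of a value of $\hat s_{p,Y}$ and a conjugate value of $\hat s_{p',Y}$, both taken at unit multiples of $\xi$. Since $Y$ is a cone, it remains to show that
\[
T:=Q^{-d}\sum_{(p,p',\xi)}\gamma(\xi)^{1/2}\lesssim Q.
\]
Here $p\ne p'$ run over $\mathcal P$, and $\xi$ runs over the elements of $L^*$ with $|\xi|\le\Xi$ that reduce to nonzero points of $Y$ modulo both $p$ and $p'$.

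If $d=15$, then Lemma~\ref{L:boxes} gives
\[
T\lesssim Q^{-13}\Xi^{15}H^{-3}\ll H^{(-117+150-24)/8}=Q.
\]

Suppose that $d\le14$. Then $Y$ has degree at least $2$, since it lies in no rational hyperplane. Choose a general linear map $\pi\colon L^*\to\ZZ^{d+1}$. It maps $Y$ finitely and birationally onto a hypersurface $R=0$, where $R$ is an integral form of degree at least $2$, irreducible over $\QQ$. The map stays finite modulo large primes, with fibers of bounded size. As $2\Xi<pp'$, the data $p$, $p'$ and $\zeta=\pi(\xi)$ leave only $O(1)$ choices for $\xi$.

Split $T$ into $O(\log H)$ parts according to the power of two $D$ for which $1/D\le\gamma(\xi)<2/D$. Put $B=\Xi/H=4H^{1/4}$. By Lemma~\ref{L:boxes}, the points $\zeta$ occurring in one part lie in $\lesssim D^3$ sets of the form
\begin{equation}\label{E:projected}
\{\zeta_0+a\eta:\eta\in\ZZ^{d+1},\ |\eta|\ll B\}.
\end{equation}
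They also satisfy $|\zeta|\ll\Xi$. We shall use $\min(A_1,A_2)\le A_1^{5/6}A_2^{1/6}$ and
\[
\Xi^{5/6}B^{1/6}=4H^{13/12}=4QH^{-1/24}.
\]

\emph{Terms with $R(\zeta)\ne0$.} The number of possible $\zeta$ is
\[
\lesssim\min(\Xi^{d+1},D^3B^{d+1})\ll D^{1/2}Q^{d+1}.
\]
The nonzero integer $R(\zeta)$ has size $H^{O(1)}$ and is divisible by $pp'$, so each $\zeta$ allows $O(1)$ pairs $(p,p')$. These terms contribute $\lesssim Q^{-d}D^{-1/2}\cdot D^{1/2}Q^{d+1}=Q$ to $T$.

\emph{Terms with $R(\zeta)=0$.} If $d=1$, then $R$ is an irreducible binary form and $\zeta=0$. The fiber of $Y_{\FF_p}$ over $0$ is a finite cone, so $\xi\equiv0\pmod p$, which is excluded. Hence we may assume $d\ge2$.

The form $R$ has $\lesssim\Xi^{d-1}$ integral zeros of size $O(\Xi)$. If $R$ is absolutely irreducible, this follows from Salberger's theorem \cite[Theorem~0.1]{Sal} that an integral projective variety over $\QQ$ of dimension $n$ and degree at least $2$ has $O(\Xi^{n+\eps})$ rational points of height at most $\Xi$. Otherwise its rational zeros lie on two distinct conjugate components, hence on a fixed affine variety of dimension at most $d-1$.

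Each set \eqref{E:projected} contains $O(B^d)$ zeros of $R$, by the trivial bound for zeros of a polynomial on a grid. So the number of possible $\zeta$ is
\[
\lesssim\min(\Xi^{d-1},D^3B^d)\le D^{1/2}(\Xi^{5/6}B^{1/6})^{d-1}B^{1/6}\ll D^{1/2}Q^{d-1}H^{(2-d)/24}.
\]
Allowing all $O(Q^2)$ pairs $(p,p')$, we find that these terms contribute $\lesssim QH^{(2-d)/24}\le Q$.
\end{proof}

\subsection{End of the proof}
We begin with (ii). Replacing $f$ by $-f$, we may assume that $a>0$. Let $\mathcal P$ be the set of primes in $(Q,2Q]$ that split completely in $k$. By the Chebotarev density theorem, $|\mathcal P|\gg Q/\log Q$.

Let $\mathcal E_\Gamma$ be the set of sextics of height at most $H$, with the given $a$ and $b$, such that either $X_f$ is singular or the image of $\Gal(\Qbar/k)$ in $\Wbar$ lies in a conjugate of $\Gamma$. By Lemma~\ref{L:center}, every sextic counted in (ii) lies in $\mathcal E_\Gamma$ for one of the finitely many proper subgroups $\Gamma$.

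We claim that $\tau_p(g_f)=1$ for all $f\in\mathcal E_\Gamma$ and $p\in\mathcal P$. This holds by definition if $g_f$ does not reduce to a point of $U(\FF_p)$. If it does, then $X_f$ is smooth with good reduction at $p$, and $\rho(\Fr_{g_f})$ is the image of a Frobenius element at $p$. That element lies in $\Gal(\Qbar/k)$, so its image is conjugate into $\Gamma$, where $\varphi=1$. Proposition~\ref{P:sieve} now gives
\[
|\mathcal E_\Gamma|\,|\mathcal P|^2\le H^{21}\Big\langle\Big|\sum_{p\in\mathcal P}\tau_p\Big|^2\Big\rangle\lesssim H^{21}Q.
\]
Hence $|\mathcal E_\Gamma|\lesssim H^{21}/Q=H^{20-1/8}$, which proves (ii).

Summing over $a$ and $b$, we find $\lesssim H^{22-1/8}$ non-maximal sextics with $ab\ne0$. No sextic with $ab=0$ defines a smooth surface, and the number of these is
\[
2(2H+1)^{22}-(2H+1)^{21}=2^{23}H^{22}+O(H^{21}).
\]
This proves (i). \qed

\section{An explicit congruence class}\label{S:explicit}

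\subsection{Smoothness}\label{SS:smooth}
Consider $f_0=0$ over a field of characteristic $p$. The point with $x=y=0$ is smooth, since the coefficients of $w^2$ and $z^3$ are nonzero. At the other points with $y=0$ we have $\partial f_0/\partial y=x^5\ne0$. A singular point with $y=1$ satisfies
\[
2w+1=0,\qquad x=-3z^2,\qquad z+5x^4=0,\qquad 4(z^3+xz+x^5)=1.
\]
These equations force $z\ne0$, then $405z^7=-1$, and then $28z^3=-5$. Comparing the resulting expressions for $z^{21}$ gives $28^7=5^7\cdot405^3=3^{12}5^{10}$. So the surface is smooth unless $p$ divides $3^{12}5^{10}-28^7$. In particular it is smooth for $p=2$ and $p=3$.

For $p\in\{2,3\}$, let $\phi_p\in W$ be the action of Frobenius, and put $q=p^n$. The Lefschetz trace formula \cite[Theorem~5.1]{VAZ} says that the surface has $q^2+q(\tr\phi_p^n+1)+1$ points over $\FF_q$. Exactly $q+1$ of them have $y=0$. Hence
\begin{equation}\label{E:trace}
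q\tr\phi_p^n=\#\{(x,z,w)\in\FF_q^3:w^2+w+z^3+xz+x^5=0\}-q^2.
\end{equation}

\subsection{The fiber over $\FF_2$}

\begin{lemma}\label{L:two}
The characteristic polynomial of $\phi_2^2$ is $\Phi_{15}$.
\end{lemma}

\begin{proof}
Put $c_n=\tr\phi_2^n$. By \eqref{E:trace},
\[
2^nc_n=\sum_{x,z\in\FF_{2^n}}(-1)^{\Tr(z^3+xz+x^5)},
\]
so $c_1=-1$. The exponent is a quadratic form over $\FF_2$. Thus $c_n\in\{0,\pm2^{r/2}\}$, where $r$ is the dimension of the radical of its polar form.

Let $F$ be the squaring map. The radical is defined by $x=(F+F^{-1})z$ and $z=(F^2+F^{-2})x$. It is therefore isomorphic to the kernel on $\FF_{2^n}$ of
\[
F^6+F^4+F^3+F^2+1=\Phi_3(F)\Phi_5(F).
\]
For $n=3,5,15$ this gives $r=2,4,6$. The congruences $c_{\ell n}\equiv c_n\pmod\ell$, valid for primes $\ell$, now force $c_3=2$, $c_5=4$ and $c_{15}=-8$.

Put $\alpha=-\phi_2$. Then $\alpha^{15}=1$, because it has trace $8$. The elements $\alpha^3$ and $\alpha^5$ have traces $-2$ and $-4$, so their characteristic polynomials are $\Phi_5^2$ and $\Phi_3^4$. Every eigenvalue of $\alpha$, and hence of $\phi_2^2=\alpha^2$, thus has order $15$.
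\end{proof}

\subsection{The fiber over $\FF_3$}

\begin{lemma}\label{L:three}
We have $\det\phi_3=-1$.
\end{lemma}

\begin{proof}
On $\FF_q$ with $q=3^n$, let $\chi$ be the quadratic character, let $\psi(v)=e(\Tr(v)/3)$, and let $\mathfrak g_n=\sum_v\chi(v)\psi(v)$. By \eqref{E:trace},
\[
q\,\mathfrak g_n\tr\phi_3^n=\mathfrak g_n\sum_{x,z}\chi(1-z^3-xz-x^5)
=\sum_{\nu\ne0}\chi(\nu)\sum_{x,z}\psi\big(\nu^{-3}(1-z^3-xz-x^5)\big).
\]
Since $\psi(v^3)=\psi(v)$, the sum over $z$ vanishes unless $x=-\nu^2$. This leaves
\[
\mathfrak g_n\tr\phi_3^n=S_n:=\sum_{\nu\in\FF_q^\times}\chi(\nu)\psi(\nu^7+\nu^{-1}).
\]
The Hasse--Davenport relation $\mathfrak g_n=-(-\mathfrak g_1)^n$ gives
\[
\exp\Big(\sum_{n\ge1}S_nT^n/n\Big)=\det(1+\mathfrak g_1T\phi_3).
\]
Expand the left side as a sum over monic polynomials over $\FF_3$ with nonzero constant term, and compare coefficients of $T^8$. As $\mathfrak g_1^8=81$, we get
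\[
81\det\phi_3=\sum_{e_1,\dots,e_7\in\FF_3}\ \sum_{e_8\in\FF_3^\times}\chi(e_8)\,\psi(P_7+e_7/e_8),
\]
where the $e_i$ are the elementary symmetric functions of the eight roots and $P_7$ is their seventh power sum. By Newton's identities,
\[
P_7=7(e_7-e_1e_6-e_2e_5-e_3e_4)+\cdots,
\]
where each omitted monomial has weight $7$ and at least three factors. Summing successively over $e_7,e_6,e_5,e_4$ forces $e_8=-1$, $e_1=0$, $e_2=0$, $e_3=0$, with a factor of $3$ each time. The total is $81\chi(-1)=-81$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:explicit}}
Let $f\equiv f_0\pmod6$. By \S\ref{SS:smooth}, the proper flat $\ZZ$-scheme $f=0$ is smooth at $2$ and $3$, so $X_f$ is a del Pezzo surface of degree $1$. By \cite[Lemma~2.6]{VAZ}, the image of $\phi_{X_f}$ contains conjugates of $\phi_2$ and $\phi_3$. Lemmas~\ref{L:two} and~\ref{L:three} and Proposition~\ref{P:criterion} show that the image is $W$. The assertion about good reduction was proved in \S\ref{SS:smooth}. \qed

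\section{Elliptic curves}\label{S:elliptic}

\begin{proof}[Proof of Theorem~\ref{T:elliptic}]
In the Weierstrass equation, replace $(x,y,t)$ by $(-z/y^2,w/y^3,-x/y)$ and multiply by $y^6$. This gives a height-preserving bijection between the equations of the theorem and the sextics \eqref{E:f} with $a=b=1$. It takes $y^2+y=x^3-tx+t^5$ to $f_0$.

Suppose that $X=X_f$ is smooth. Blowing up the base point of $|{-K_X}|$ gives a rational elliptic surface whose fibers are irreducible and whose generic fiber is the given curve $E$. By Shioda's theory \cite[Theorems~1.3 and~10.4]{Shi}, the group $E(\Qbar(t))$ is an $E_8$ lattice, isomorphic to $K_X^\perp$ compatibly with the Galois actions; see \cite[\S7]{VAZ}. So the equation is maximal whenever $f$ is maximal over $\QQ$. The two assertions now follow from Theorem~\ref{T:main}(ii) and Theorem~\ref{T:explicit}.
\end{proof}

\end{document}
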